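\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\image}{Im}

\begin{document}

\title[Standard filtrations and Brauer--Thrall II]{Standard filtrations, directed boxes and the second Brauer--Thrall conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
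\maketitle

\begin{abstract}
The modules with standard filtration over a quasi-hereditary algebra form a category $\F(\Delta)$, which is the category of representations of a directed box. We prove the second Brauer--Thrall conjecture for this category. Over an algebraically closed field, either $\F(\Delta)$ has finitely many indecomposable objects, or it has infinitely many in each of infinitely many dimensions. The theorem holds for standard objects with arbitrary endomorphism rings, and therefore for all bipartite bimodule problems. The proof uses no classification. As a special case it gives a new proof of the conjecture for finite dimensional algebras.

\medskip
{\bf MR Subject Classification.} 16G60, 16G20, 16G70, 15A21.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of the representation theory of a quasi-hereditary algebra takes place in the exact category $\F(\Delta)$ of modules filtered by standard modules. Ringel \cite{Rin91} showed that this category has almost split sequences. Koenig, K\"ulshammer and Ovsienko \cite{KKO14} identified it with the category of representations of a directed box, and so opened it to the methods of matrix problems. Bautista, P\'erez and Salmer\'on \cite{BPS} then proved that it is either tame or wild.

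These results leave open where finite type ends. A tame category might have infinitely many indecomposable objects and yet no one-parameter family at all. For module categories this is ruled out by the second Brauer--Thrall conjecture, a theorem of Bautista \cite{Bau85} and Bongartz \cite{Bon85}. Their proofs rest on the theory of multiplicative bases \cite{BGRS85} and on classification results for simply connected algebras. These tools concern the category of all modules, and they do not apply to $\F(\Delta)$.

The aim of this article is to prove the conjecture for $\F(\Delta)$ and for a much wider class of categories. Call finite dimensional modules $\Theta(1),\dots,\Theta(n)$ over a finite dimensional algebra a \emphbf{stratifying sequence} if
\[
\Hom(\Theta(j),\Theta(i))=0 \text{ for } j>i,\qquad \Ext^1(\Theta(j),\Theta(i))=0 \text{ for } j\geq i.
\]
The $\Theta(i)$ may be decomposable, and their endomorphism rings are arbitrary. Let $\F(\Theta)$ be the category of modules having a filtration with factors in the categories $\add\Theta(i)$.

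\begin{thm}\label{main}
Let $\Theta$ be a stratifying sequence over an algebraically closed field. Then either $\F(\Theta)$ has only finitely many indecomposable objects up to isomorphism, or there are infinitely many $d$ such that $\F(\Theta)$ has infinitely many indecomposable objects of dimension $d$.
\end{thm}

The standard modules of any algebra, for any order on its simple modules, form a stratifying sequence. This gives the first application.

\begin{cor}\label{corqh}
The alternative of Theorem \ref{main} holds for $\F(\Delta)$ over every quasi-hereditary or standardly stratified algebra, and for the representations of every directed box.
\end{cor}

The case $n=2$ already contains every bipartite bimodule problem. By Drozd's construction \cite{Dro80}, it therefore contains every module category.

\begin{cor}\label{corbim}
The alternative of Theorem \ref{main} holds for every bipartite bimodule problem. In particular it holds for the module category of every finite dimensional algebra.
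\end{cor}

The last sentence is the theorem of Bautista and Bongartz. We do not use it, so we obtain a new proof of it, in all characteristics.

The proof of Theorem \ref{main} starts from a category with finitely many objects in each dimension, and reduces it to a vector space category. Its morphisms are then spanned by matrices with one or two non-zero entries. Instead of constructing a universal cover, we take one indecomposable representation and lift it along gradings for as long as possible. The key step is a count of parameters, which shows that a problem without non-trivial gradings is directed. The lifted representation is then a root of a weakly positive quadratic form. A large root contains a long path, and a long path closes up to a one-parameter family.

The closest earlier work is by Nazarova and Roiter \cite{NR75}; see also \cite{Rin80}. They approached the conjecture for algebras through vector space categories and a long reduction algorithm. The statement for vector space categories (Theorem \ref{vsc}) is theirs, and together with Lemma \ref{layers} it implies the quasi-hereditary case of Corollary \ref{corqh}. We prove it independently of their algorithm. To our knowledge, Theorem \ref{main} and the statement for general bimodule problems are new.

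Several other ideas are borrowed. The bound three in Proposition \ref{monomial} is classical, see \cite{GR92}, and the proposition is a variant of the theorem of Roiter and Sergeichuk \cite{RS94}, who assume finite type. Lifting along gradings is a form of covering theory \cite{BG82}. Section \ref{knit} adapts the separation argument of Bautista and Larri\'on \cite{BL82} and of Bongartz \cite{Bon84}. The count in Lemma \ref{sink} was suggested by the Euler characteristic estimate of Louder and Wilton \cite{LW17}. The passage from one dimension to infinitely many is due to Smal\o{} \cite{Sma80}.

\medskip

The article is organised as follows. Section \ref{prelim} relates standard filtrations to bimodule problems, and Section \ref{reduction} reduces these to vector space categories. Section \ref{systems} introduces systems and their unfoldings, whose local structure is determined in Section \ref{local}. Section \ref{nograd} shows that systems without gradings are directed and separated. Section \ref{knit} deduces that their indecomposable representations are roots, and Section \ref{roots} finds long paths in large roots. The main results are proved in Section \ref{proofs}. The appendix contains three small examples.

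\medskip

The field $k$ is algebraically closed throughout. All categories and functors are $k$-linear, and objects are counted up to isomorphism.

\section{Standard filtrations and bimodule problems}\label{prelim}

\subsection{Bimodule problems}

An \emphbf{aggregate} is a Krull--Schmidt category with finite dimensional morphism spaces. It is \emphbf{finite} if it has finitely many indecomposable objects. A (bipartite) \emphbf{bimodule problem} consists of two finite aggregates $\mathcal A,\mathcal B$ and a bilinear functor $M$ from $\mathcal A^{op}\times\mathcal B$ to finite dimensional vector spaces.

The aggregate $\El(M)$ has as objects the triples $(X,Y,m)$ with $m\in M(X,Y)$. Its morphisms are the pairs $(f,g)$ with $gm=m'f$. The dimension of $(X,Y,m)$ is the number of indecomposable summands of $X$ and $Y$. We call $M$ \emphbf{finite} if $\El(M)$ is finite. We call it \emphbf{discrete} if, for all $X$ and $Y$, the group $\Aut X\times\Aut Y$ has finitely many orbits on $M(X,Y)$. Likewise, $\F(\Theta)$ is discrete if it has finitely many objects in each dimension.

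The category $\El(M)$ is of the form $\F(\Theta)$. Indeed, identify $\mathcal A$ with the projective modules over an algebra $A_1$, and $\mathcal B$ with the injective modules over an algebra $A_2$. Then $M(X,Y)=\Hom_{A_2}(Q\otimes_{A_1}X,Y)$ for a bimodule $Q$. So $\El(M)$ consists of the modules $(X,Y,Q\otimes X\to Y)$ over a triangular matrix algebra with $X$ projective and $Y$ injective. This is $\F(\Theta)$ for $\Theta(1)=(A_1,0,0)$ and $\Theta(2)=(0,DA_2,0)$. Its short exact sequences split in both components.

Conversely, $\F(\Theta)$ is built from bimodule problems. Put $\F'=\F(\Theta(2),\dots,\Theta(n))$.

\begin{lem}\label{layers}
The category $\F(\Theta)$ is closed under direct summands. Taking middle terms gives a bijection, compatible with direct sums, from the isomorphism classes of triples $(X,Y,\xi)$ with $X\in\add\Theta(1)$, $Y\in\F'$ and $\xi\in\Ext^1(X,Y)$ to the isomorphism classes in $\F(\Theta)$.
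\end{lem}

\begin{proof}
Since $\Ext^1(\Theta(j),\Theta(1))=0$ for all $j$, each $Z\in\F(\Theta)$ has a submodule $Y\in\F'$ with $Z/Y\in\add\Theta(1)$. Since $\Hom(\F',\Theta(1))=0$, this submodule is the intersection of the kernels of all maps $Z\to\Theta(1)$. It is therefore functorial in $Z$. Both claims follow, the first by induction on $n$.
\end{proof}

\subsection{Almost split sequences}

\begin{thm}[\cite{Rin91,AS81}]\label{ar}
The category $\F(\Theta)$ is functorially finite in the module category. Each of its indecomposable objects has a sink map and a source map in $\F(\Theta)$. Each indecomposable object that is not Ext-projective (respectively Ext-injective) is the end (respectively the start) of an almost split sequence in $\F(\Theta)$.
\end{thm}

Thus $\F(\Theta)$ has a locally finite Auslander--Reiten quiver. If $X$ is not Ext-projective, its direct predecessors are the direct successors of its translate $\tau X$.

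\begin{lem}\label{smalo}
If $\F(\Theta)$ is not discrete, it has infinitely many indecomposable objects in each of infinitely many dimensions.
\end{lem}

\begin{proof}
We first recall from \cite{Rin91} how a right approximation of a module $N$ is built. Universal extensions give an Ext-projective generator $P$ of $\F(\Theta)$. Let $N_1$ be the kernel of the evaluation map $P^{\dim\Hom(P,N)}\to N$. A further $n$ universal extensions give $N_1\subseteq N_2$ with $N_2/N_1\in\F(\Theta)$ and $\Ext^1(\Theta(i),N_2)=0$ for all $i$. The approximation is the pushout along $N_1\to N_2$. Its dimension is bounded in terms of $\dim N$. Apply this to the domain of the sink map of $X$ in the module category. It follows that the direct predecessors of $X$ in $\F(\Theta)$ have dimension bounded in terms of $\dim X$.

Now suppose that there are infinitely many indecomposables $X$ of dimension $d$, and fix $b\geq d$. Each $X$ receives a non-zero map from an indecomposable summand of some $\Theta(i)$. Factor this map repeatedly through sink maps. Either there is a path of length at most $2^b$ from that summand to $X$, or there is a chain of $2^b$ irreducible maps ending in $X$ with non-zero composite. The first case occurs for finitely many $X$ only.

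In the second case, the Harada--Sai lemma \cite[VI.1]{ARS} shows that some term $Y$ of the chain has dimension greater than $b$. This dimension is bounded in terms of $d$ and $b$, and each $Y$ occurs for finitely many $X$. So some dimension greater than $b$ contains infinitely many indecomposables.
\end{proof}

\section{Reduction to vector space categories}\label{reduction}

A \emphbf{vector space problem} is a finite aggregate $\K$ with a functor $T$ to finite dimensional vector spaces. We regard it as the bimodule problem $M(X,W)=\Hom_k(T(X),W)$. Every indecomposable object other than $(0,k,0)$ is a surjection. Taking kernels, we may thus equally well classify pairs $(X,\Sigma)$ with $\Sigma$ a subspace of $T(X)$.

\begin{prop}\label{onesided}
Let $M$ be a discrete bimodule problem and $N\subseteq M$ a simple subbimodule such that $M/N$ is finite. Then there is a discrete vector space problem whose finiteness implies that of $M$.
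\end{prop}

\begin{proof}
There are indecomposables $i\in\mathcal A$ and $j\in\mathcal B$ with $N(X,Y)=\Hom_k(U(X),V(Y))$, where $U=\mathcal A(i,-)/\rad$ and $V=\mathcal B(j,-)/\rad$. We view $U$ and $V$ as functors on the finite aggregate $\K=\El(M/N)$.

For each indecomposable $Z\in\K$, lift its defining element to an element $m_Z$ of $M$, and extend this choice to direct sums. For $h=(f,g)\colon Z\to Z'$, the element $d(h)=gm_Z-m_{Z'}f$ lies in $\Hom_k(U(Z),V(Z'))$. The formulae
\[
T(Z)=U(Z)\oplus V(Z),\qquad T(h)(u,v)=\bigl(U(h)u,\ d(h)u+V(h)v\bigr)
\]
define a functor on $\K$. The objects of $\El(M)$ are the pairs $(Z,n)$ with $n\colon U(Z)\to V(Z)$, standing for $m_Z+n$. The morphisms are those $h$ for which $T(h)$ maps the graph of $n$ into the graph of $n'$.

\emph{Step 1. The vector space problem.} Consider the objects $E=(i,0,0)$ and $F=(0,j,0)$ of $\K$. We have $T(E)=U(E)=k$, $T(F)=V(F)=k$ and $\K(E,F)=0$. Every linear form on $U(Z)$ is induced by a morphism $Z\to E$, and every vector of $V(Z)$ by a morphism $F\to Z$. Let $\K_0$ consist of the objects with no summand $E$ or $F$. For $Z_0\in\K_0$ it follows that $U$ vanishes on $\K(E,Z_0)$ and that $V$ vanishes on $\K(Z_0,F)$.

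Let $T'(Z)$ be the sum of the images of all $T(h)$ with $h\colon E\to Z$. Let $T''(Z)$ be the intersection of the kernels of all $T(h)$ with $h\colon Z\to F$. Then $T'\subseteq T''$, and the functor $\overline T=T''/T'$ vanishes on $E$ and $F$. For $Z_0\in\K_0$ we have $T'(Z_0)\subseteq V(Z_0)\subseteq T''(Z_0)$. Hence $\overline T(Z_0)=\overline U\oplus\overline V$ as a vector space, with $\overline U\subseteq U(Z_0)$ and $\overline V=V(Z_0)/T'(Z_0)$. We show that $(\K_0,\overline T)$ has the required properties.

\emph{Step 2. Comparison of objects.} Write $Z=Z_0\oplus E^p\oplus F^q$ with $Z_0\in\K_0$, and
\[
n=\begin{pmatrix}n_0&n_1\\ n_2&n_3\end{pmatrix}\colon U(Z_0)\oplus k^p\longrightarrow V(Z_0)\oplus k^q.
\]
Automorphisms of $Z$ allow the following operations.
\begin{enumerate}[(a)]
\item We may change the basis of $k^p$, and add combinations of the last $p$ columns to the others. This uses morphisms into $E^p$.
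\item We may do the same with the last $q$ rows, using morphisms out of $F^q$.
\item We may add any map $U(Z)\to T'(Z_0)$, and any map $U(Z_0)\to V(Z)$ vanishing on $\overline U$. This uses $1+h$, where $h$ is a sum of composites $Z\to E\to Z_0$ or $Z_0\to F\to Z$. Such an $h$ is radical and satisfies $U(h)=0=V(h)$.
\end{enumerate}
If $n_3\neq0$, then (a) and (b) split off the summand $(E\oplus F,1)$.

Assume $n_3=0$. Intersect the graph of $n$ with $T''(Z)$ and pass to $\overline T(Z)=\overline T(Z_0)$. This gives the subspace
\[
\Sigma(n)=\{(u,v)\in\overline U\oplus\overline V\mid n_2u=0,\ v\in n_0u+\image n_1\}.
\]
The construction is functorial, so the isomorphism class of $(Z,n)$ determines that of $(Z_0,\Sigma(n))$.

Conversely, $Z$ and $\Sigma(n)$ determine $(Z,n)$ up to isomorphism. By (c), only the map $\overline U\oplus k^p\to\overline V\oplus k^q$ induced by $n$ matters. For this map, $\Sigma(n)$ records the image of $n_1$, the kernel of $n_2$, and the map induced by $n_0$ from that kernel to the cokernel of $n_1$. These data determine it up to (a) and (b).

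Finally, a subspace $\Sigma$ is of the form $\Sigma(n)$ precisely when $p\geq\dim(\Sigma\cap\overline V)$ and $q$ is at least the codimension of the projection of $\Sigma$ to $\overline U$.

\emph{Step 3. Conclusion.} For fixed $Z_0$, every subspace occurs for $p=q=\dim T(Z_0)$. So $(\K_0,\overline T)$ is discrete. Suppose that it is finite, and realise each of its indecomposable pairs with the smallest possible $p$ and $q$. These smallest values are additive on direct sums. By Step 2, every object of $\El(M)$ is a direct sum of these finitely many realisations and of copies of $(E,0)$, $(F,0)$ and $(E\oplus F,1)$.
\end{proof}

\section{Systems, gradings and unfoldings}\label{systems}

\subsection{Systems and their quadratic forms}

\begin{defn}
A \emphbf{system} $S$ consists of the following data:
\begin{enumerate}[(i)]
\item a finite set of \emphbf{ends}, partitioned into non-empty subsets called \emphbf{objects};
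\item a finite set of \emphbf{colours}, and a colour for each end;
\item a nilpotent algebra $J$, without unit, of endomorphisms of the vector space with basis the ends.
\end{enumerate}
Write $T(a)$ for the span of the ends of the object $a$. We require that $J=\bigoplus J(a,b)$ with $J(a,b)\subseteq\Hom_k(T(a),T(b))$, and that the elements of $J$ preserve colours and have zero diagonal entries.
\end{defn}

We write $(e\to f)$ for the matrix unit sending the end $e$ to the end $f$, and also for its position in a matrix.

Adjoining identities to $J$ gives a category $K$. On its additive closure there is a functor $T=\bigoplus_r T_r$, where $r$ runs through the colours. A \emphbf{representation} of $S$ is a triple $(X,W,u)$, where $X$ is a direct sum of objects, $W=\bigoplus W_r$ is a finite dimensional vector space, and $u\colon T(X)\to W$ preserves colours. This is a bimodule problem, and we denote its category by $\rep S$.

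A vector space problem gives a system with one colour. For this, factor out the morphisms killed by $T$, which does not change the orbits. Then choose for each indecomposable $a$ a basis of $T(a)$ adapted to a composition series over $\End(a)$.

Discreteness is inherited by \emphbf{full subsystems}, which are obtained by deleting objects. It is also preserved when $J$ is enlarged.

The \emphbf{dimension vector} $x$ of $(X,W,u)$ lists the multiplicities $x_a$ in $X$ and the dimensions $x_r=\dim W_r$. The group $G=\Aut X\times\prod\mathrm{GL}(W_r)$ acts on the space $\mathcal M$ of all maps $u$. Put
\[
q(x)=\dim G-\dim\mathcal M=\sum_{a,b}\dim K(a,b)\,x_ax_b+\sum_rx_r^2-\sum_{a,r}\dim T_r(a)\,x_ax_r.
\]
The stabiliser of $u$ is the unit group of the algebra $\End(X,W,u)$, and this algebra is the kernel of the differential of the orbit map. Hence the tangent space to the orbit at $u$ is $\mathfrak gu$, where $\mathfrak g$ is the Lie algebra of $G$.

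\begin{lem}\label{tits}
Let $S$ be discrete. Then $q(x)\geq1$ for all non-zero $x\geq0$. If $x$ is the dimension vector of a representation with endomorphism ring $k$, then $q(x)=1$.
\end{lem}

\begin{proof}
We have $q(x)=\dim\End(X,W,u)-\operatorname{codim}Gu$ for every $u$, and some orbit is dense.
\end{proof}

\subsection{Unfoldings}

Let $w$ be a rational valued function on the ends. Give the position $(e\to f)$ the degree $w(f)-w(e)$. We call $w$ a \emphbf{grading} if $J$ is spanned by homogeneous matrices. It is \emphbf{trivial} if there are rational numbers $c_a$ and $c_r$ with $w(e)=c_a+c_r$ for each end $e$ of object $a$ and colour $r$.

An integer valued grading defines a \emphbf{cover} of $S$, with objects $(a,m)$ and colours $(r,m)$ for $m\in\mathbb Z$. The object $(a,m)$ has a copy of each end $e$ of $a$. If $e$ has colour $r$, its copy has colour $(r,m+w(e))$. The matrices from $(a,m)$ to $(b,m')$ are the elements of $J(a,b)$ of degree $m-m'$. A finite set of objects of the cover, with the colours of their ends, forms a system. We call it an \emphbf{unfolding} of $S$ along $w$. Forgetting the integers pushes its representations down to $S$.

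\begin{lem}\label{unfold}
Let $S$ be discrete and $w$ an integer valued grading.
\begin{enumerate}[(i)]
\item Every unfolding along $w$ is discrete.
\item Every indecomposable representation $(X,W,u)$ with $X\neq0$ is the push-down of an indecomposable representation of an unfolding along $nw$, for some $n\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use Richardson's tangent space argument \cite{Ric67}. A dimension vector of the unfolding gives gradings of $\mathfrak g$ and $\mathcal M$. The representations of the unfolding form the degree zero part $\mathcal M^0$, and its group $G^0$ has Lie algebra $\mathfrak g^0$. For $u\in\mathcal M^0$ we have $\mathfrak gu\cap\mathcal M^0=\mathfrak g^0u$. So every $G^0$-orbit in $Gu\cap\mathcal M^0$ is open in this variety, and there are finitely many of them.

(ii) Let $z\in k^\times$ act on the end $e$ by $z^{w(e)}$. This normalises $G$, so $H=G\rtimes k^\times$ acts on $\mathcal M$. The connected group $k^\times$ fixes each of the finitely many $G$-orbits. Hence the stabiliser of $u$ in $H$ maps onto $k^\times$, and so does a maximal torus of the stabiliser. It therefore has a cocharacter whose image in $k^\times$ is $z\mapsto z^n$ with $n\geq1$.

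The scalars on the indecomposable summands of $X$, the diagonal matrices on $W$, and $k^\times$ form a maximal torus of $H$. After moving $u$ in its orbit, the cocharacter lies in this torus. It assigns integers to the summands of $X$ and to the basis vectors of $W$, in such a way that $u$ is homogeneous for $nw$. This is a representation of the cover. It is indecomposable because its push-down is.
\end{proof}

\section{Singles, doubles and walks}\label{local}

\subsection{Monomial systems}

A \emphbf{single} is a matrix unit lying in $J$. A \emphbf{double} is an element
\[
\alpha\,(e\to f)+\beta\,(e'\to f')\in J(a,b),\qquad \alpha\beta\neq0,\quad e\neq e',\quad f\neq f',
\]
whose two positions are not singles. If there is such a double, we write $(e,e')\Rightarrow(f,f')$. A set of positions is a \emphbf{matching} if no two of them have the same source or the same target.

\begin{defn}
A system is \emphbf{monomial} if each object has at most three ends and
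\begin{enumerate}[{(M}1{)}]
\item $J$ is spanned by singles and doubles;
\item for all $a,b$, the positions which occur in elements of $J(a,b)$ but are not singles form a matching.
\end{enumerate}
\end{defn}

In a monomial system write $e>f$ if $(e\to f)$ occurs in some element of $J$. This is a strict partial order, since there is no cancellation in a product of singles and doubles. We write $e\parallel f$ if $e$ and $f$ are distinct, of the same colour, and incomparable. A function $w$ is a grading if and only if
\[
w(e)-w(e')=w(f)-w(f')\quad\text{whenever }(e,e')\Rightarrow(f,f').
\]

\begin{prop}\label{monomial}
For a suitable choice of bases, the system of a discrete vector space problem is monomial, and the ends of each object are totally ordered.
\end{prop}

\begin{proof}
Discreteness passes to subquotients of $T$ on any set of objects. Three times we shall enlarge $J$, unfold, and contradict Lemma \ref{tits}. Write $\mathfrak n$ for the span of the positions sending a basis vector to a basis vector of larger index.

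\emph{Step 1. One object.} The $\End(a)$-module $T(a)$ is uniserial. Otherwise it has a subquotient $k^2$ on which $\End(a)$ acts by scalars, and the lines in $k^2$ give infinitely many orbits.

If $T(a)$ had a subquotient of length four, we could enlarge $J$ on it to $\mathfrak n$ and unfold so that the four ends get different colours. Then $q(2;1,1,1,1)=0$. So $\dim T(a)\leq3$.

Choose a basis $e_1,e_2,\dots$ of $T(a)$ adapted to the composition series. Either $J(a,a)=\mathfrak n$, and we call $a$ \emph{full}, or $\dim T(a)=3$ and $J(a,a)=kt+kt^2$ with $t^2\neq0$. In the second case take $e_2=te_1$ and $e_3=te_2$. In both cases $J(a,a)$ satisfies (M1) and (M2), and $e_1>e_2>\cdots$.

\emph{Step 2. Two excluded configurations.} Let $a\neq b$ have ends $e_1,e_2,e_3$ and $f_1,f_2,f_3$, and put $B=J(b,a)$. Neither of the following can happen.
\begin{enumerate}[(a)]
\item $J(a,b)=0$, and $(f_3\to e_1)$ does not occur in $B$.
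\item $B\subseteq k\varphi+\mathfrak n$ for some $\varphi\in B$ which is invertible and preserves the flags.
\end{enumerate}
In both cases restrict to $a,b$ and enlarge $J(a,a)$ and $J(b,b)$ to $\mathfrak n$.

In case (a), enlarge $B$ to the span of the other eight positions. Unfold so that $f_3$ and $e_1$ are the only ends with a common colour. Then $q$ is the form of the Euclidean diagram $\widetilde D_6$, which vanishes on a positive vector.

In case (b), change the basis of $T(b)$ so that $\varphi=1$. Then $J(a,b)\subseteq\mathfrak n$, because $\varphi J(a,b)\subseteq J(a,a)$. Enlarge $B$ to $k+\mathfrak n$ and $J(a,b)$ to $\mathfrak n$, and unfold along $w(e_i)=w(f_i)=i$. The objects $(a,0)$, $(b,0)$ and their three colours give $q(1,1;1,1,1)=3+3-6=0$.

\emph{Step 3. Two objects.} Let $a\neq b$ be arbitrary, with ends $e_i$ and $f_j$. We claim that $B=J(b,a)$ is the sum of a span of singles and a subspace supported on a matching. Let $s\in J(b,b)$ be the map $f_j\mapsto f_{j+1}$.

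Suppose first that $a$ is full. The $e_i$-coordinates of the elements of $B$ form a submodule of the dual of $T(b)$. It is spanned by the first $l_i$ coordinate functions, for some $l_i$. Put $l_0=0$. Left multiplication by $\mathfrak n$ shows that $l_{i-1}\leq l_i$, and that $(f_j\to e_i)$ is a single for $j\leq l_{i-1}$.

At most one index $i$ has $l_i-l_{i-1}\geq2$. For this $i$, take $\varphi\in B$ involving $(f_{l_i}\to e_i)$. Modulo the singles already found, $\varphi s$ and $\varphi s^2$ have only an $e_i$-coordinate. They show that $(f_j\to e_i)$ is a single for all $j<l_i$. The remaining positions $(f_{l_i}\to e_i)$, with $l_i>l_{i-1}$, form a matching. The case that $b$ is full is dual.

Suppose now that neither object is full. Give $(f_j\to e_i)$ the height $i-j$. Left multiplication by $t$ and right multiplication by $s$ raise heights by one. Assume $B\neq0$, and let $h$ be the least height occurring in $B$.

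If $h=-2$, the products $t^i\varphi s^j$ span all matrices. If $h\geq1$, then $(f_1\to e_3)$ is a single, and the positions of height one form a matching.

If $h=-1$, then $J(a,b)\neq0$ by (a). So $J(a,b)$ contains $(e_1\to f_3)$. Compose this with an element of $B$ involving $(f_3\to e_2)$ or $(f_2\to e_1)$. The result lies outside $k[t]$ or outside $k[s]$, which is impossible.

Let $h=0$. Then $(f_1\to e_3)$ is a single. If $\varphi\in B$ has diagonal $(\alpha,\beta,\gamma)$, then $t\varphi$ and $\varphi s$ have the entries $(\alpha,\beta)$ and $(\beta,\gamma)$ in height one. If $\mathfrak n\subseteq B$, the claim holds, with the diagonal as matching. Otherwise the entries of height one in $B\cap\mathfrak n$ span a line $k(\mu,\nu)$, and every diagonal is a multiple of $(\mu^2,\mu\nu,\nu^2)$. By (b) we have $\mu\nu=0$. Then $B$ is spanned by singles and one further element. That element is $(f_1\to e_1)+\lambda(f_2\to e_3)$ if $\nu=0$, and $(f_3\to e_3)+\lambda(f_1\to e_2)$ if $\mu=0$. This proves the claim.

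The claim gives (M2), and it gives (M1) if the matching has at most two positions. In each case above, a matching with three positions is the diagonal, and the other positions lie in $\mathfrak n$. A subspace of $k^3$ is spanned by vectors with at most two non-zero entries, unless it is a line with full support. That case is excluded by (b).
\end{proof}

\subsection{Walks}

A \emphbf{walk} of length $m$ is a sequence $(e_1,e_1'),\dots,(e_m,e_m')$, where each term consists of two distinct ends of one object and $e_i'\parallel e_{i+1}$ for $i<m$. It is \emphbf{closed} if also $e_m'\parallel e_1$.

\begin{lem}\label{walks}
A discrete monomial system has no closed walk. Hence the lengths of its walks are bounded.
\end{lem}

\begin{proof}
Take a closed walk, with indices modulo $m$. Let $X$ have one summand for each term of the walk, and let $W$ have a basis $w_1,\dots,w_m$. Send the end $e_i'$ of the $i$th summand to $\lambda_iw_i$, and the end $e_{i+1}$ of the $(i+1)$st summand to $w_i$. Send all other ends to zero. Put $\lambda_i=1$ for $i>1$ and let $\lambda_1$ vary.

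An open subset of this line lies in one orbit. So at some point $u$ with $\lambda_1\neq0$, the direction of the line equals $\gamma u-u\psi$ with $\gamma\in\End W$ and $\psi\in\End X$. Let $c_i$ be the scalar part of $\psi$ on the $i$th summand. Since $e_i'\parallel e_{i+1}$, the matrix $\psi$ has no entry between these two ends. Comparing the coefficients of $w_i$ at these ends gives
\[
(\gamma_{ii}-c_i)\lambda_i=\delta_{i1},\qquad \gamma_{ii}-c_{i+1}=0.
\]
Summing over $i$ gives $1/\lambda_1=0$, a contradiction. Finally, a walk in which a term is repeated contains a closed walk.
\end{proof}

From now on, fix a discrete vector space problem and its monomial system $S_0$. Let $L$ bound the lengths of the walks in $S_0$. Call a system \emphbf{admissible} if it arises from $S_0$ by finitely many unfoldings and passages to full subsystems.

Singles and doubles are homogeneous for every grading. So an admissible system is monomial, and the ends of any one colour form a full subposet of the ends of $S_0$. Its walks therefore map to walks of $S_0$, and closed walks to closed walks. It is discrete by Lemma \ref{unfold}.

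\subsection{Comparing doubles}

A \emphbf{triple} from $a$ to $b$ is a numbering $e_1,e_2,e_3$ and $f_1,f_2,f_3$ of their ends such that $(e_i,e_j)\Rightarrow(f_i,f_j)$ for all $i\neq j$.

\begin{lem}\label{doubles}
The following statements hold in an admissible system, and so do those obtained by reversing all arrows.
\begin{enumerate}[(i)]
\item If $\pi\Rightarrow\pi'$ and $\pi\Rightarrow\pi''$, then $\pi'=\pi''$, or $\pi'\Rightarrow\pi''$, or $\pi''\Rightarrow\pi'$.
\item If an object has three ends and each pair of them is the source of a double, then it is the source of a triple.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with an observation. Suppose that $\varphi$ is a double $(e,e')\Rightarrow(f,f')$, that $f\geq g$, and that $(e\to g)$ is not a single. Choose $\psi$ involving $(f\to g)$ which is an identity, a single or a double. Then $\psi\varphi\in J$ involves $(e\to g)$, so it must have a second entry. Hence there is $g'$ with $(e,e')\Rightarrow(g,g')$, and either $(f,f')=(g,g')$ or $(f,f')\Rightarrow(g,g')$.

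(i) Write $\pi=(e,e')$, $\pi'=(f,f')$ and $\pi''=(g,g'')$. If $f\parallel g$ and $f'\parallel g''$, then $(f',f),(g,g'')$ is a closed walk. So by symmetry we may assume $f\geq g$. The observation applies, and $g'=g''$ by (M2).

(ii) Let $(e_1,e_2)\Rightarrow(x_1,x_2)$, $(e_2,e_3)\Rightarrow(y_2,y_3)$ and $(e_3,e_1)\Rightarrow(z_3,z_1)$. If $x_2\parallel y_2$, $y_3\parallel z_3$ and $z_1\parallel x_1$, the three targets form a closed walk. So by symmetry we may assume $x_2\geq y_2$. The observation gives $(e_1,e_2)\Rightarrow(y_1,y_2)$ for some $y_1$, and $y_1\neq y_3$ by (M2). Eliminating the position $(e_2\to y_2)$ from the two doubles which contain it gives $(e_1,e_3)\Rightarrow(y_1,y_3)$.

We have used only (M1), (M2) and the absence of closed walks. These conditions are invariant under transposition.
\end{proof}

\section{Systems without gradings}\label{nograd}

An object $a$ is a \emphbf{sink} if $J(a,b)=0$ for all $b$, including $b=a$. The next lemma is the central step.

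\begin{lem}\label{sink}
An admissible system with at least one object has a sink or a non-trivial grading.
\end{lem}

\begin{proof}
Call a pair of distinct ends of an object \emph{final} if it is not the source of a double. Let $N$ be the number of objects, $\rho$ the number of colours that occur, and $\beta$ the number of unordered final pairs. Let $\theta$ be the number of objects with three ends which are not the source of a triple.

Choose a rational function $\delta$ on ordered final pairs with $\delta(e,e')=-\delta(e',e)$. Let $\pi$ be a pair which is not final. By Lemma \ref{doubles}(i), among the $\pi'$ with $\pi\Rightarrow\pi'$ there is one, $\pi^+$, with $\pi^+\Rightarrow\pi'$ for all the others. Put $\delta(\pi)=\delta(\pi^+)$. This recursion terminates because ends decrease along doubles. By induction, $\delta(\pi)=\delta(\pi')$ whenever $\pi\Rightarrow\pi'$.

The function $\delta$ has the form $\delta(e,e')=w(e)-w(e')$ if and only if
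\[
\delta(e_1,e_2)+\delta(e_2,e_3)+\delta(e_3,e_1)=0
\]
for every object with three ends. In that case $w$ is a grading, and we may add a constant to it on each object. The equation for the source of a triple is the same as the equation for its target, whose ends are smaller. So $\theta$ equations suffice, and the gradings form a space of dimension at least $N+\beta-\theta$. The trivial gradings form a space of dimension at most $N+\rho-1$.

Assume that there is no sink. It remains to show that $\beta-\theta\geq\rho$. Let $m(a)$ be the number of ends of $a$ which are minimal in the poset of all ends. Every colour that occurs contains a minimal end, so $\sum_am(a)\geq\rho$. Since $a$ is not a sink, $m(a)$ is less than the number of ends of $a$. Moreover, every pair containing a minimal end is final. We check that $a$ contributes at least $m(a)$ to $\beta-\theta$.

If $a$ has one end, then $m(a)=0$. If it has two ends and $m(a)=1$, its pair is final. Suppose it has three ends. If $m(a)=0$, then by Lemma \ref{doubles}(ii) it has a final pair or is the source of a triple, so it contributes at least $0$. If $m(a)=1$ or $2$, it has at least $m(a)+1$ final pairs.
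\end{proof}

\begin{lem}\label{extend}
Let $a$ be a sink of an admissible system $S$. Every grading of the full subsystem without $a$ extends to $S$.
\end{lem}

\begin{proof}
The only new doubles go from other objects to $a$. Each prescribes the difference of two weights on $a$. By the reversed form of Lemma \ref{doubles}(i), all doubles with the same target pair prescribe the same difference. A conflict could thus arise only if all three pairs of an object with three ends are targets. But then $a$ is the target of a triple, and the three prescribed differences add up to zero.
\end{proof}

Write $a\prec b$ if there is a chain $a=a_0,\dots,a_m=b$ with $m\geq1$ and $J(a_{i-1},a_i)\neq0$ for all $i$. A system is \emphbf{directed} if $a\prec a$ never holds. In a directed admissible system the ends of each object have distinct colours, since two of the same colour would be comparable.

Let $S$ be directed, and let $S_a$ be obtained by deleting $a$ and all $b\succ a$, keeping the colours. The \emphbf{components} of $S_a$ are those of the graph joining each object to the colours of its ends. The \emphbf{blocks} of $a$ are the classes of the equivalence relation on its ends generated by the target pairs of doubles. The colours of one block lie in one component of $S_a$. We call $S$ \emphbf{separated} if, for every $a$, distinct blocks of $a$ lie in distinct components of $S_a$.

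\begin{prop}\label{separated}
An admissible system with only trivial gradings is directed and separated.
\end{prop}

\begin{proof}
By Lemma \ref{sink} there is a sink. By Lemma \ref{extend}, deleting it leaves a system with only trivial gradings. By induction $S$ is directed.

Let $I$ be a block of $a$. On $S_a\cup\{a\}$, let $w$ be $1$ on $I$ and $0$ on all other ends. This is a grading. Add the objects $b\succ a$ one at a time, each as a sink. By Lemma \ref{extend}, $w$ extends to $S$, so it has the form $c_b+c_r$. Since $w$ vanishes on $S_a$, the function $r\mapsto c_r$ is constant on each component of $S_a$. So ends of $a$ with colours in the same component have the same weight.
\end{proof}

\section{Representations of separated systems}\label{knit}

Let $S$ be admissible, directed and separated. By Section \ref{prelim}, the category $\rep S$ has almost split sequences, and dimension vectors are additive on them. Let $\Gamma(S)$ be its Auslander--Reiten quiver.

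The indecomposable Ext-projective objects are $\omega_r=(0,k,0)$, with $k$ in colour $r$, and $P_a=(a,T(a),1)$. Every non-zero map to $\omega_r$ splits, so $\omega_r$ has no direct predecessor.

By (M1), the $K$-module $J(-,a)$ is a direct sum $\bigoplus_IJ_I$. Here $I$ runs through the blocks of $a$, and $J_I$ consists of the maps with image in the span $kI$ of $I$. Let $p_I\colon X_I\to a$ induce a projective cover of $J_I$, and put
\[
R_{a,I}=(X_I,\,kI,\,T(p_I)).
\]

\begin{lem}\label{radical}
The $R_{a,I}$ are indecomposable, and every direct predecessor of $P_a$ is one of them.
\end{lem}

\begin{proof}
Let $(\psi,\gamma)$ be an endomorphism of $R_{a,I}$. Then $\gamma$ is diagonal and $\gamma J_I\subseteq J_I$. So $\gamma$ has equal entries at the two targets of any double, and is a scalar. If $\gamma=0$, then $p_I\psi=0$, so $\psi$ is nilpotent. Hence the endomorphism ring is local.

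If a morphism $(\psi,\gamma)$ to $P_a$ is not a split epimorphism, then $\psi$ is radical, and so it factors through the sum of the $p_I$. Thus $\bigoplus_IR_{a,I}\to P_a$ is right almost split.
\end{proof}

Call an indecomposable representation \emphbf{preprojective} if it has finitely many predecessors in $\Gamma(S)$, none of them on an oriented cycle. Its \emphbf{depth} is the maximal length of a path ending in it. Factoring through sink maps shows that a radical map from an indecomposable to a preprojective representation is a sum of composites of irreducible maps. In particular, a preprojective representation has endomorphism ring $k$.

\begin{prop}\label{bricks}
Every indecomposable representation of $S$ is preprojective. In particular, its dimension vector $x$ satisfies $q(x)=1$.
\end{prop}

\begin{proof}
We use induction on the number of objects. Without objects there is nothing to prove.

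\emph{Step 1. Attaching projectives.} Fix $R=R_{a,I}$, and let $C$ be the component of $S_a$ containing the colours of $I$. Then $C$ is admissible, directed and separated, and its set of objects is closed under predecessors for $\prec$. The category $\rep C$ is a full, extension closed subcategory of $\rep S$ containing $R$. By induction, all its indecomposables are preprojective in $\Gamma(C)$. We claim:
\begin{equation}\tag{$*$}
\text{if } R_{c,H}\in\rep C \text{ and } c\notin C,\text{ then } R_{c,H}=R.
\end{equation}
The colours of $H$ lie in $C$, so $c$ does not belong to another component of $S_a$. If $c=a$, then $H=I$ by separation. Suppose $c\succ a$. Choose $c_1\succeq a$ and a single or double $c_1\to c$, with targets in a block $H'$.

If $H'=H$, this map factors through $X_H$, whose summands lie in $C$. Then $c_1\in C$, which is false. If $H'\neq H$, consider a chain from $a$ to $c_1$. Consecutive objects of the chain share a colour. Both the chain and $C$ lie in $S_c$, so they join the colours of $H'$ to those of $H$ in $S_c$. This contradicts separation at $c$ and proves $(*)$.

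\emph{Step 2. The representation $R$ is preprojective in $\Gamma(S)$.} Let $Z\in\rep C$ be indecomposable, and not a proper successor of $R$ in $\Gamma(C)$. We prove the following by induction on the depth of $Z$ in $\Gamma(C)$.
\begin{enumerate}[(a)]
\item The direct predecessors of $Z$ in $\Gamma(S)$ lie in $\rep C$.
\item If $Z\neq R$, then so do its direct successors.
\end{enumerate}
Note that a map in $\rep C$ which is irreducible in $\rep S$ is also irreducible in $\rep C$.

If $Z$ is Ext-projective in $\rep C$, then (a) follows from Lemma \ref{radical}. Otherwise let $Z'$ be its translate in $\rep C$. Then $Z'$ is not Ext-injective in $\rep S$. By (b) for $Z'$, the almost split sequence of $\rep S$ starting in $Z'$ has its middle term in $\rep C$. So the whole sequence lies in $\rep C$. It is almost split there, and hence ends in $Z$. This gives (a).

For (b), let $Y$ be a direct successor of $Z\neq R$. If $Y$ is Ext-projective, it lies in $\rep C$ by Lemma \ref{radical} and $(*)$. Otherwise $\tau Y$ is a direct predecessor of $Z$. By (a) it lies in $\rep C$, and it has smaller depth. By (b) for $\tau Y$, the middle term of the almost split sequence ending in $Y$ lies in $\rep C$. Hence so does $Y$.

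By (a), every path in $\Gamma(S)$ ending in $R$ is a path in $\Gamma(C)$. So $R$ is preprojective. By Lemma \ref{radical}, all Ext-projective indecomposables are preprojective.

\emph{Step 3. Conclusion.} Every direct successor $Y$ of a preprojective $Z$ is preprojective. We prove this by induction on the depth of $Z$, and may assume that $Y$ is not Ext-projective. Then $\tau Y$ precedes $Z$ and has smaller depth. So its direct successors are preprojective, and these are the direct predecessors of $Y$.

By Lemma \ref{tits}, the dimension vector of a preprojective representation is a positive root of the weakly positive unit form $q$. Such a form has finitely many positive roots \cite[1.0]{Rin84}. Since $S$ is discrete, there are finitely many preprojective representations. Factoring through source maps now shows that every indecomposable which receives a non-zero map from a preprojective one is preprojective. Every indecomposable receives such a map from some $\omega_r$ or $P_a$.
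\end{proof}

\section{Long paths in large roots}\label{roots}

Let $q$ be an integral quadratic form with $q(\epsilon_i)=1$ on the standard basis vectors. Put $(x,y)=q(x+y)-q(x)-q(y)$. Assume that $q$ is weakly positive, that is, $q(x)\geq1$ for all non-zero $x\geq0$. A \emphbf{root} will mean a vector $x\geq0$ with $q(x)=1$.

Distances are taken in the graph in which $i\neq j$ are adjacent when $(\epsilon_i,\epsilon_j)\neq0$. A \emphbf{plain path} is a sequence of vertices $k_1,\dots,k_m$ with $(\epsilon_{k_s},\epsilon_{k_t})=-1$ for $|s-t|=1$ and $(\epsilon_{k_s},\epsilon_{k_t})=0$ for $|s-t|>1$.

\begin{lem}\label{path}
If the support of a root contains two vertices $i,j$ at distance greater than $2m+1$, then there is a plain path with $m$ vertices.
\end{lem}

\begin{proof}
Let $y\neq\epsilon_v$ be a root with $y_v>0$. Weak positivity gives $(y,\epsilon_v)\leq1$, and in case of equality $y-\epsilon_v$ is a root. Moreover $\sum_vy_v(y,\epsilon_v)=2$.

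Choose a root $y$ which is minimal subject to $y_i,y_j>0$. By minimality, $y_v(y,\epsilon_v)$ can be positive only for $v\in\{i,j\}$, and then $y_v=1$. Therefore
\[
y_i=y_j=(y,\epsilon_i)=(y,\epsilon_j)=1,
\]
and $(y,\epsilon_v)=0$ for all other $v$ in the support of $y$.

A \emph{fork at $i$} is a triple of vectors $\gamma,\alpha,\alpha'$ supported within distance $m$ of $i$, such that $y+\gamma$, $\alpha$ and $\alpha'$ are roots, and
\[
(\alpha,\alpha')=0,\qquad (y+\gamma,\alpha)=(y+\gamma,\alpha')=-1.
\]
Suppose that there is also a fork $\gamma',\beta,\beta'$ at $j$. The vectors near $i$ are orthogonal to those near $j$, and have disjoint supports. So $z=y+\gamma+\gamma'$ is a root, and
\[
q(2z+\alpha+\alpha'+\beta+\beta')=4+4-8=0.
\]
This is impossible. By symmetry we may assume that there is no fork at $i$.

We construct a plain path $k_1=i,k_2,\dots$ such that each $y^s=y-\epsilon_{k_1}-\dots-\epsilon_{k_s}$ is a root. Suppose that $k_1,\dots,k_s$ are given, with $s<m$. We still have $y^s_j=(y^s,\epsilon_j)=1$. So there is $v\neq j$ in the support of $y^s$ with $(y^s,\epsilon_v)=1$. Since $y^s_i=0$, we have $v\neq i$, and thus $(y,\epsilon_v)=0$.

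For $1\leq t\leq s$, put $\alpha_t=\epsilon_{k_t}+\dots+\epsilon_{k_s}$. This is a root. As $y^{t-1}=y^s+\alpha_t$ is a root too, $(y^s,\alpha_t)=-1$. Furthermore
\[
-1\leq(\epsilon_v,\alpha_t)=(y^{t-1},\epsilon_v)-1\leq0.
\]
For $t=1$ the value is $-1$, so $v$ is within distance $s$ of $i$. If the value were $0$ for some $t$, then $\gamma=-\alpha_1-\epsilon_v$, $\epsilon_v$ and $\alpha_t$ would form a fork at $i$. So it is $-1$ for all $t$. This says that $k_1,\dots,k_s,v$ is a plain path, and we put $k_{s+1}=v$.
\end{proof}

\section{Proofs of the main theorem and its corollaries}\label{proofs}

\begin{thm}\label{vsc}
Every discrete vector space problem is finite.
\end{thm}

\begin{proof}
Let $S_0$ and $L$ be as in Section \ref{local}. Take an indecomposable representation $(X,W,u)$ of $S_0$ in which $X$ has $\ell\geq1$ indecomposable summands. Since $u$ is surjective and $S_0$ is discrete, it suffices to bound $\ell$.

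Consider admissible systems $S$ together with an indecomposable representation whose first component has $\ell$ summands and contains every object of $S$. Such pairs exist. We discard colours which do not occur. Then $S$ has at most $\ell$ objects and at most $3\ell$ colours. Choose a pair for which the total number of objects and colours is maximal.

Every grading $w$ of $S$ is trivial. Indeed, we may assume $w$ integer valued. By Lemma \ref{unfold}, the representation lifts to an unfolding along some $nw$, which we restrict to the objects occurring in the lift. The projection from this unfolding to $S$ is surjective on objects and on colours. By maximality it is bijective. So for each end $e$, the number $nw(e)$ is the integer attached to its colour minus the integer attached to its object.

By Propositions \ref{separated} and \ref{bricks}, $S$ is directed and the dimension vector $x$ of our representation is a root of $q$. For distinct vertices, the pairing of $q$ is as follows. It is $-1$ between an object and the colour of one of its ends. It is $\dim J(a,b)+\dim J(b,a)$ between objects $a$ and $b$. In all other cases it is $0$.

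A plain path therefore alternates between objects and colours. Each object in its interior has two distinct ends, in the two neighbouring colours. There is no morphism between consecutive objects, so their ends in the common colour are incomparable. Thus a plain path with $2L+4$ vertices would give a walk of length $L+1$. By Lemma \ref{path}, any two objects of $S$ are at distance at most $4L+9$.

Each colour contains at most as many ends as $S_0$ has, and each object has at most three ends. So the graph of $q$ has bounded degree. Hence the number of its vertices is bounded in terms of $S_0$, and so are the coefficients of $q$. Only finitely many weakly positive forms $q$ can occur, and each has finitely many roots. This bounds $\ell=\sum_ax_a$.
\end{proof}

\begin{thm}\label{bimodule}
Every discrete bimodule problem is finite.
\end{thm}

\begin{proof}
We use induction on the length of $M$, the case $M=0$ being clear. Let $N\subseteq M$ be a simple subbimodule. Then $M/N$ is discrete, hence finite. Now apply Proposition \ref{onesided} and Theorem \ref{vsc}.
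\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{smalo}, it suffices to show that $\F(\Theta)$ is finite if it is discrete. For $n=1$ we have $\F(\Theta)=\add\Theta(1)$. In general the subcategory $\F'$ is discrete, hence finite by induction. So $\Ext^1(-,-)$ is a bimodule problem over $\add\Theta(1)$ and $\F'$. By Lemma \ref{layers} it is discrete, and its indecomposable objects correspond to those of $\F(\Theta)$. Theorem \ref{bimodule} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corqh}]
Let $i\leq j$. The modules $\Delta(i)$ and $\Delta(j)$ lie in the Serre subcategory generated by the first $j$ simple modules, and $\Delta(j)$ is the projective cover there of the $j$th one. So the standard modules form a stratifying sequence.

Let $(B,W)$ be a directed box with right algebra $R$. By \cite{KKO14}, $R$ is quasi-hereditary, and $R\otimes_B-$ induces an equivalence from the representations of the box to $\F(\Delta_R)$. It turns dimension vectors into multiplicities of standard modules. So the alternative carries over.
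\end{proof}

\begin{proof}[Proof of Corollary \ref{corbim}]
In Section \ref{prelim} we wrote $\El(M)$ in the form $\F(\Theta)$. Each of the two notions of dimension is bounded by a multiple of the other, so Theorem \ref{main} applies.

For an algebra $A$, let $M=\Hom_A(-,-)$ on the projective modules. The indecomposable objects of $\El(M)$ are the minimal projective presentations of the indecomposable $A$-modules, together with the finitely many maps $P\to0$ and $1\colon P\to P$ with $P$ indecomposable. The dimension of a module and the dimension of its minimal presentation bound each other.
\end{proof}

\begin{appendix}
\section{Examples}

\subsection{An object with two ends}
Let $S_0$ have one colour, one object $a=\{e,e'\}$, and $J=k\,(e\to e')$. Apart from $\omega$, there are four indecomposable representations. They have $X=a$, and the kernel of $u$ is $0$, $ke$, $ke'$ or $T(a)$. The one with kernel $0$ has endomorphism ring $k[t]/(t^2)$, and $q$ is not a unit form.

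The grading $w(e)=0$, $w(e')=1$ is non-trivial. It gives an unfolding with one object and two colours, whose form is of type $A_3$. The four representations lift to the four roots with $x_a=1$.

\subsection{A double}
Take one colour and two objects $a=\{e,e'\}$ and $b=\{f,f'\}$. Let $J$ be spanned by the double $(e\to f)+(e'\to f')$ and the singles $(e\to e')$, $(f\to f')$, $(f\to e')$ and $(e\to f')$. Then $e>f>e'>f'$, so there is no walk of length two.

Unfold along the grading which is $0$ on $e,f$ and $1$ on $e',f'$. The objects $(a,0)$ and $(b,0)$ share two colours, and $q(1,1;1,1)=1$. This root belongs to the representation
\[
e\mapsto w_0,\qquad f\mapsto w_0,\qquad e'\mapsto0,\qquad f'\mapsto w_1,
\]
which has endomorphism ring $k$. So doubles can hold an indecomposable representation together where no walk does. Lemma \ref{path} shows that they cannot do so over long distances.

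\subsection{Extension closed subcategories}
The preprojective modules over the Kronecker algebra form an extension closed subcategory. It has infinitely many indecomposable objects, and finitely many in each dimension. So Theorem \ref{main} does not hold for arbitrary extension closed subcategories.
\end{appendix}

\end{document}
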